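\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ug}{\mathbf{u}(\mathfrak{g})}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ho}{H}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Cohomology of restricted Lie superalgebras]{A short proof of finite
generation of cohomology for restricted Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a finite dimensional restricted Lie superalgebra in characteristic
$p>2$, for instance a basic classical one. We give a short proof that the
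cohomology ring of its restricted enveloping algebra is finitely generated, and
that the cohomology of each finite dimensional supermodule is finitely generated
over this ring. The proof applies the graded Nakayama lemma to one long exact
sequence for each basis vector of $\g$. It needs no spectral sequence, no root
system and no explicit projective resolution over the restricted enveloping
algebra.
\vskip 5pt
\noindent{\bf 2020 Mathematics Subject Classification}\ \ Primary 17B50, 17B56,
Secondary 16E40
\end{abstract}

\section{Introduction}

\subsection{} The theory of support varieties for a finite dimensional Hopf
algebra starts from the finite generation of its cohomology. This property was
proved for restricted Lie algebras by Friedlander and Parshall \cite{FP}, and for
all finite group schemes by Friedlander and Suslin \cite{FS}. For the restricted
enveloping algebra $\ug$ of a basic classical Lie superalgebra in characteristic
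$p>3$, it is Theorem 3.1 of Liu \cite{Liu}, who applied it to the representation
type of $\ug$. Bagci \cite{Ba} stated it for all finite dimensional restricted Lie
superalgebras. Drupieski \cite{Dr1} reported gaps in both arguments and proved the
general statement for $p>2$. He later extended it to finite supergroup schemes
\cite{Dr2}.

These papers filter $\ug$ and study the resulting spectral sequences. The
difficulty is to find enough permanent cycles, especially those attached to the odd
part of $\g$. Liu uses two filtrations adapted to the roots, cocycles on the bar
complex, and a separate treatment of $\mathbf{A}(1,1)$. Drupieski adapts May's
explicit free resolution \cite{May} of the trivial $\ug$-module, builds a second
spectral sequence from it, finds the permanent cycles there, and compares the two
sequences. Another route is the theorem of Negron and Pevtsova \cite{NP} on
central quotients of algebras of finite global dimension. It does not apply
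directly to $U(\g)\to\ug$, because $U(\g)$ has infinite global dimension as soon
as $[y,y]=0$ for some odd $y\neq0$.

\subsection{} Our aim is a proof in which no class has to be lifted through a
spectral sequence. We use the Koszul resolution $K$ of the trivial module
\emph{relative to the even part} $\g_0$. It is not a projective resolution, but it
has three useful properties. Its terms are $\ug$-modules. The $2p$th powers of the
coordinates on $\g_1$ act on it by chain maps, and so define cohomology classes of
$\ug$ at once. Finally, the common kernel of these maps is a bounded complex of
modules induced from $\g_0$, whose $\Ext$ groups over $U(\g)$ are finite
dimensional in total. Starting from this kernel, we remove the conditions defining
it one at a time, and then impose the relations $x^p=x^{[p]}$ one at a time. Each
step is one long exact sequence, and each preserves finite generation by
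Nakayama's lemma.

The ingredients have earlier sources. The relative Koszul resolution is a known
complex; see \cite{BKN} in characteristic zero and the survey \cite{DK}. Powers of
the odd coordinates already supply generators in \cite{Dr1}. The induction along
a central regular sequence is the method of Gulliksen \cite{Gu} and Eisenbud
\cite{Ei} for complete intersections; see \cite[Section 4]{AV} and \cite{NP} for
noncommutative versions. Our contribution is to combine them as above, so that
May's resolution and the spectral sequences are not needed. We prove everything
we use about these ingredients. Apart from general homological algebra, only the
three standard facts in Subsection 2.1 are quoted.

Section 2 fixes conventions and contains two general lemmas. The theorem is stated
and proved in Section 3. Section 4 puts it in the form used for support varieties.

\section{Preliminaries}

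The ground field $\kappa$ is algebraically closed of characteristic $p>2$, and
$\g=\g_0\oplus\g_1$ is a finite dimensional restricted Lie superalgebra. We have
$[[y,y],y]=0$ for $y\in\g_1$. This follows from the Jacobi identity if $p>3$, and
is part of the definition if $p=3$.

\subsection{Cohomology of restricted Lie superalgebras}

A module over a superalgebra $B$ means a left supermodule, and all homomorphisms
are even. As in \cite{Liu}, we thus work in the module category of the ordinary
algebra $B\#\kappa\Z_2$. Free modules are direct sums of copies of $B$ and its
parity shift. Complexes are indexed homologically, with $X[s]_r=X_{r-s}$, and
$\Ext^r_B(X,Y)$ is the space of morphisms $X\to Y[r]$ in the derived category.

If $B$ is augmented, $B^+$ denotes its augmentation ideal and
$\Ho^*(B,M)=\bigoplus_r\Ext^r_B(\kappa,M)$. Composition makes this a right module
over the ring $\Ho^*(B,\kappa)$. A surjection $B\to C$ of augmented superalgebras
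induces \emph{inflation} maps $\Ho^*(C,M)\to\Ho^*(B,M)$, which respect
composition.

Write $U=U(\g)$ and $U_0=U(\g_0)$. Fix bases $x_1,\ldots,x_n$ of $\g_0$ and
$y_1,\ldots,y_m$ of $\g_1$. For $I\subseteq\{1,\ldots,m\}$, let $y_I$ be the
product of the $y_j$, $j\in I$, in increasing order. We use the following facts.

\begin{itemize}
\item[(a)] (PBW theorem; see \cite[Section 2]{WZ}.) The $y_I$ form a basis of $U$
as a right $U_0$-module. The elements $z_i=x_i^p-x_i^{[p]}$ are central in $U$ and
algebraically independent, $U$ is free over $\kappa[z_1,\ldots,z_n]$, and
$\ug=U/(z_1,\ldots,z_n)$ is finite dimensional.

\item[(b)] If $W$ and $M$ are finite dimensional $U_0$-modules, then
$\bigoplus_r\Ext^r_{U_0}(W,M)$ is finite dimensional. Indeed, it is computed by
the even part of the Chevalley--Eilenberg complex
$\Hom_\kappa(\Lambda(\g_0)\otimes W,M)$ of the ordinary Lie algebra $\g_0$
\cite[Section 7.7]{We}.

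\item[(c)] Since $\ug\#\kappa\Z_2$ is a Hopf algebra, $\Ho^*(\ug,\kappa)$ is
graded commutative, and its cup product action on $\Ho^*(\ug,M)$ agrees up to sign
with composition \cite{SA}, \cite[Section 3.2]{Be}.
\end{itemize}

\subsection{Exact sequences and finite generation}

All graded rings and graded modules in the next lemma vanish in negative degrees.

\begin{lemma}\label{nak}
Let $R$ be a commutative Noetherian graded ring and $\zeta\in R$ a homogeneous
element of positive degree. Let $E\to E'$ be a map of graded $R$-modules with
kernel $E\zeta$. If $E'$ is finitely generated, then so is $E$.
\end{lemma}

\begin{proof}
The module $E/E\zeta$ embeds in $E'$, so it has finitely many homogeneous
generators. Their homogeneous lifts generate a submodule $N$ with $E=N+E\zeta$.
Induction on the degree gives $E=N$.
\end{proof}

Let $B$ be an augmented superalgebra, $z\in B^+$ an even central
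non-zero-divisor, and $C=B/zB$. Since $zB/zB^+\cong\kappa$, there is an exact
sequence of $C$-modules
\begin{equation}\label{ext}
0\longrightarrow\kappa\xrightarrow{\;1\mapsto z\;}B^+/zB^+\longrightarrow C
\longrightarrow\kappa\longrightarrow0.
\end{equation}
Denote its class by $\chi(B,z)\in\Ho^2(C,\kappa)$.

\begin{lemma}\label{change}
\emph{(1)} For every $C$-module $M$, the inflation $\Ho^*(C,M)\to\Ho^*(B,M)$ has
kernel $\Ho^*(C,M)\,\chi(B,z)$.

\emph{(2)} Let $B\to B'$ be a surjection of augmented superalgebras taking $z$ to
a non-zero-divisor $z'$. Then $\chi(B',z')$ inflates to $\chi(B,z)$.
\end{lemma}

\begin{proof}
(1) Take a free resolution $P\to\kappa$ over $B$ which begins with the
augmentation $P_0=B\to\kappa$. Its terms of positive degree resolve $B^+$. As $z$
acts injectively on these terms and on $B^+$, their reductions modulo $z$ resolve
$B^+/zB^+$. Hence $\bar P=P/zP$ is quasi-isomorphic to the complex
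$B^+/zB^+\to C$ in degrees $1$ and $0$. So \eqref{ext} gives an exact triangle
over $C$,
\[
\kappa[1]\longrightarrow\bar P\longrightarrow\kappa
\xrightarrow{\;\pm\chi(B,z)\;}\kappa[2],
\]
and therefore exact sequences
\[
\Ho^{r-2}(C,M)\xrightarrow{\;\chi(B,z)\;}\Ho^r(C,M)\longrightarrow
\Ext^r_C(\bar P,M).
\]
The complex $\bar P$ is free over $C$, and $\Hom_C(\bar P,M)=\Hom_B(P,M)$. Thus
the last term is $\Ho^r(B,M)$. The map to it is inflation, because the composite
$P\to\bar P\to\kappa$ is the augmentation of $P$.

(2) The surjection maps the sequence \eqref{ext} for $(B,z)$ to that for
$(B',z')$, and is the identity on both end terms.
\end{proof}

\section{Finite generation}

Parts (1) and (2) of the following theorem, for $\g$ basic classical and $p>3$,
are \cite[Theorem 3.1]{Liu}. In the present generality they are due to Drupieski
\cite{Dr1}.

\begin{theorem}\label{main}
Let $\g$ be a finite dimensional restricted Lie superalgebra over $\kappa$, and
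$M$ a finitely generated $\ug$-supermodule. Then

\emph{(1)} $\Ho^*(\ug,\kappa)$ is a finitely generated algebra;

\emph{(2)} $\Ho^*(\ug,M)$ is a finitely generated $\Ho^*(\ug,\kappa)$-module.

\noindent More precisely, there are classes $\chi_1,\ldots,\chi_n$ of degree $2$
and $\vartheta_1,\ldots,\vartheta_m$ of degree $2p$ in $\Ho^*(\ug,\kappa)$,
independent of $M$, such that $\Ho^*(\ug,M)$ is finitely generated over the
subalgebra they generate.
\end{theorem}

We construct the $\vartheta_j$ in Subsection 3.1, show in Subsection 3.2 that they
suffice for $U$, and pass to $\ug$ in Subsection 3.3. The module $M$ is fixed
throughout, and is finite dimensional by (a).

\subsection{The relative Koszul resolution}

Let $S=\kappa[\xi_1,\ldots,\xi_m]$ be the ordinary algebra of polynomial functions
on $\g_1$, with the $\xi_j$ dual to the $y_j$. The Lie algebra $\g_0$ acts on $S$
by derivations, with $(x\xi)(y)=-\xi([x,y])$ for linear $\xi$. Let $\Gamma_r$ be
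the dual of the homogeneous component $S^r$, placed in parity $r$ modulo $2$. It
is a restricted $\g_0$-module, because $\g_1$ is one. The algebra $S$ acts on
$\Gamma=\bigoplus_{r\ge0}\Gamma_r$ by $(s\gamma)(t)=\gamma(st)$, and
\begin{equation}\label{leibniz}
x(s\gamma)=(xs)\gamma+s(x\gamma)\qquad(x\in\g_0,\ s\in S,\ \gamma\in\Gamma).
\end{equation}
Define
\[
K_r=U\otimes_{U_0}\Gamma_r,\qquad
d(a\otimes\gamma)=\sum_{j=1}^m ay_j\otimes\xi_j\gamma,
\]
and let $\varepsilon:K_0=U\otimes_{U_0}\kappa\to\kappa$ be induced by the
augmentation of $U$.

\begin{lemma}\label{koszul}
$\varepsilon:K\to\kappa$ is a resolution by $\ug$-modules.
\end{lemma}

\begin{proof}
Each $z_i$ is central and kills $\Gamma$, so it kills $K_r$. Thus $K_r$ is a
$\ug$-module. For $x\in\g_0$, formula \eqref{leibniz} gives
\[
\sum_j axy_j\otimes\xi_j\gamma-\sum_j ay_j\otimes\xi_j(x\gamma)
=\sum_j\bigl(a[x,y_j]\otimes\xi_j\gamma+ay_j\otimes(x\xi_j)\gamma\bigr).
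\]
The right side vanishes, since $\sum_jy_j\otimes\xi_j$ is $\g_0$-invariant. So $d$
is well defined, and it is clearly even and $U$-linear. Next,
\[
d^2(a\otimes\gamma)=\tfrac12\sum_{i,j}a\otimes[y_i,y_j](\xi_i\xi_j\gamma)
=-\tfrac12\,a\otimes(\gamma\circ D),
\]
where $D$ is the derivation $t\mapsto\sum_{i,j}\xi_i\xi_j\cdot([y_i,y_j]t)$ of
$S$. For linear $\xi$ we have $(D\xi)(y)=-\xi([[y,y],y])=0$. Hence $D=0$ and
$d^2=0$. Also $\varepsilon d=0$.

By (a), $K=\bigoplus_{I,r}y_I\otimes\Gamma_r$ as a vector space. Let $F_w$ be the
sum of the summands with $|I|+r\le w$. Modulo $\sum_{|J|\le|I|}y_JU_0$, the product
$y_Iy_j$ is computed as in the exterior algebra $\Lambda(\g_1)$. So the $F_w$ are
subcomplexes of vector spaces, and the associated graded complex is
$\Lambda(\g_1)\otimes\Gamma$ with differential
$\omega\otimes\gamma\mapsto\sum_j(\omega\wedge y_j)\otimes\xi_j\gamma$. This is the
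graded dual of the Koszul complex of the regular sequence $\xi_1,\ldots,\xi_m$ in
$S$. Therefore $F_w/F_{w-1}$ is exact for $w>0$, and the inclusion
$F_0\subseteq K$ is a quasi-isomorphism. Since $\varepsilon$ maps $F_0$
isomorphically onto $\kappa$, the lemma follows.
\end{proof}

Every derivation of $S$ kills $\xi_j^{2p}$. By \eqref{leibniz}, the formula
\[
\theta_j(a\otimes\gamma)=a\otimes\xi_j^{2p}\gamma
\]
therefore defines even $\ug$-linear maps. They commute with $d$ and with each
other, as $S$ is commutative. By Lemma \ref{koszul}, $\varepsilon$ is invertible in
the derived category of $\ug$, so the chain map $\theta_j:K\to K[2p]$ defines a
class
\begin{equation}\label{theta}
\vartheta_j=\varepsilon[2p]\circ\theta_j\circ\varepsilon^{-1}
\in\Ho^{2p}(\ug,\kappa).
\end{equation}

\subsection{Cohomology of $U(\g)$}

\begin{proposition}\label{odd}
$\Ho^*(U,M)$ is finitely generated over the algebra generated by the inflations
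of $\vartheta_1,\ldots,\vartheta_m$.
\end{proposition}

\begin{proof}
For $0\le j\le m$, let $\Gamma^{(j)}\subseteq\Gamma$ be the graded dual of
$S/(\xi_1^{2p},\ldots,\xi_j^{2p})$, and put
$K^{(j)}=U\otimes_{U_0}\Gamma^{(j)}$. Since $U$ is free over $U_0$, this is the
common kernel of $\theta_1,\ldots,\theta_j$ on $K$. In particular it is a
subcomplex stable under every $\theta_l$, and $K^{(0)}=K$. As $\xi_j^{2p}$ is a
non-zero-divisor modulo $\xi_1^{2p},\ldots,\xi_{j-1}^{2p}$, it acts surjectively on
$\Gamma^{(j-1)}$. We obtain exact sequences of complexes
\begin{equation}\label{ses}
0\longrightarrow K^{(j)}\longrightarrow K^{(j-1)}
\xrightarrow{\;\theta_j\;}K^{(j-1)}[2p]\longrightarrow0\qquad(1\le j\le m).
\end{equation}
Put $E^{(j)}=\bigoplus_{r\ge0}\Ext^r_U(K^{(j)},M)$; there is no $\Ext$ in negative
degrees. Composition with the $\theta_l$ makes $E^{(j)}$ a graded module over a
polynomial ring $T$ in $m$ variables of degree $2p$. By the long exact sequence of
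\eqref{ses}, the $T$-linear map $E^{(j-1)}\to E^{(j)}$ has kernel
$E^{(j-1)}\theta_j$.

The space $\Gamma^{(m)}$ is finite dimensional. So $K^{(m)}$ has finitely many
nonzero terms, each of the form $U\otimes_{U_0}W$ with $\dim W<\infty$. For such a
term, $\Ext^*_U(U\otimes_{U_0}W,M)\cong\Ext^*_{U_0}(W,M)$ is finite dimensional by
(b). Induction on the number of terms shows that $E^{(m)}$ is finite dimensional.
By Lemma \ref{nak}, the $T$-modules $E^{(m-1)},\ldots,E^{(0)}$ are in turn finitely
generated. Finally, $\varepsilon$ identifies $E^{(0)}$ with $\Ho^*(U,M)$, and by
\eqref{theta} the operator $\theta_j$ becomes multiplication by the inflation of
$\vartheta_j$.
\end{proof}

\subsection{Cohomology of $\ug$}

Put
\[
B_i=U/(z_1,\ldots,z_i)\quad(0\le i\le n),\qquad
B_i'=U/(z_l: l\ne i)\quad(1\le i\le n).
\]
Then $B_0=U$ and $B_n=B_i'/z_iB_i'=\ug$. By (a), each of $B_{i-1}$ and $B_i'$ is
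free over a polynomial ring having $z_i$ among its variables. So $z_i$ is a
non-zero-divisor in both, and we may define
\[
\chi_i=\chi(B_i',z_i)\in\Ho^2(\ug,\kappa).
\]

\noindent{\bf Proof of Theorem \ref{main}.}
Let $R\subseteq\Ho^*(\ug,\kappa)$ be the subalgebra generated by the $\chi_i$ and
the $\vartheta_j$. It is commutative by (c), and hence Noetherian. It acts on each
$\Ho^*(B_i,M)$ through inflation, and the inflation maps
\[
\Ho^*(\ug,M)=\Ho^*(B_n,M)\longrightarrow\cdots\longrightarrow
\Ho^*(B_0,M)=\Ho^*(U,M)
\]
are $R$-linear. By Lemma \ref{change} (2), applied to $B_{i-1}\to B_i'$, the
inflation of $\chi_i$ to $B_i$ is $\chi(B_{i-1},z_i)$. By Lemma \ref{change} (1),
the kernel of $\Ho^*(B_i,M)\to\Ho^*(B_{i-1},M)$ is therefore
$\Ho^*(B_i,M)\chi_i$.

Proposition \ref{odd} shows that $\Ho^*(B_0,M)$ is finitely generated over $R$. By
Lemma \ref{nak}, so are $\Ho^*(B_1,M),\ldots,\Ho^*(B_n,M)$. This proves the last
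assertion of the theorem, and hence (2). For $M=\kappa$ it says that
$\Ho^*(\ug,\kappa)$ is a finitely generated module over a finitely generated
subalgebra, which proves (1). \qed

\begin{remark}
Roots play no part in the proof, so $\mathbf{A}(1,1)$ needs no special treatment.
The powers $\xi_j^p$ are already $\g_0$-invariant. We use their squares only to
obtain classes of even parity and even degree.
\end{remark}

\section{Support varieties and representation type}

Let $\Ho^{ev}(\ug,\kappa)$ be the part of $\Ho^*(\ug,\kappa)$ of even degree, and
let $|\ug|$ be the ordinary algebra underlying $\ug$.

\begin{corollary}\label{cor}
\emph{(1)} $\Ho^{ev}(\ug,\kappa)$ is a finitely generated commutative algebra. For
finite dimensional $\ug$-supermodules $M$ and $N$, the module $\Ext^*_{\ug}(N,M)$
is finitely generated over it.

\emph{(2)} Theorem \ref{main} also holds for $|\ug|$ and its finite dimensional
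ungraded modules.
\end{corollary}

\begin{proof}
Let $R$ be as in the proof of Theorem \ref{main}.

(1) The algebra $\Ho^{ev}(\ug,\kappa)$ is an $R$-submodule of $\Ho^*(\ug,\kappa)$,
so it is a finitely generated $R$-module. The second assertion follows from
$\Ext^*_{\ug}(N,M)\cong\Ho^*(\ug,M\otimes N^*)$.

(2) Let $R$ act on ungraded cohomology through the functor forgetting the grading.
For a finite dimensional $|\ug|$-module $L$, Shapiro's lemma gives an $R$-linear
isomorphism
\[
\Ext^*_{|\ug|}(\kappa,L)\cong
\Ho^*\bigl(\ug,\Hom_{|\ug|}(\ug\#\kappa\Z_2,L)\bigr).
\]
The right side is finitely generated over $R$ by Theorem \ref{main}. Taking
$L=\kappa$ gives the assertion about the cohomology ring.
\end{proof}

Corollary \ref{cor} (1) is the finiteness hypothesis of Feldvoss and Witherspoon
\cite{FW} for the Hopf algebra $\ug\#\kappa\Z_2$. By their Proposition 2.3 and
Theorem 3.1, the complexity of a module equals the dimension of its support
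variety, and the algebra is wild if some module has complexity at least $3$. These
are the two consequences of finite generation used in \cite[Section 4]{Liu} to
study the representation type of $\ug$ for basic classical $\g$.

\end{document}
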